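\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\varLambda}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Optimal numbers of X-rays for Delone sets]{Optimal numbers of X-rays in the discrete tomography of Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every algebraic Delone set $\La$ in the plane, we find the least number $c_\La$ such that any $c_\La$ X-rays in $\La$-directions distinguish the convex subsets of $\La$. It exceeds by one the largest number of vertices of an affinely regular polygon in $\La$. For cyclotomic model sets, this proves a conjecture of Huck, Moll and Nilsson. More precisely, seven or more directions fail if and only if they are parallel to edges or diagonals of such a polygon. We also remove the algebraic hypotheses from the uniqueness theorem of Huck and Spie{\ss}. Four suitable $\La$-directions suffice for every Delone set, and for Delone sets of finite rank there is an optimal bound for $c_\La$ in terms of the rank alone.
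\end{abstract}

\maketitle

\section{Introduction}

{\em Discrete tomography} asks how much of a finite point set can be recovered from its {\em X-rays}, that is, from the numbers of its points on the lines in a few given directions. The standard application is electron microscopy, where atoms are counted along columns and the specimen survives only a few exposures. The possible positions in a planar slice form a lattice in the case of a crystal. For a quasicrystal they form a nonperiodic Delone set $\La$, typically a {\em cyclotomic model set}. Only {\em $\La$-directions}, which join two points of $\La$, are of use. No finite number of them determines all finite subsets of such a set \cite[Prop.~3.1]{H5}, so attention is usually restricted to the {\em convex subsets}. Two questions arise. How few well-chosen $\La$-directions determine the convex subsets? And what is the least number $c_\La$ such that {\em any} $c_\La$ pairwise nonparallel $\La$-directions do so?

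For lattices, Gardner and Gritzmann \cite{GG} showed that the answers are four and seven. Huck and Spie{\ss} \cite[Thms.~5.10 and 5.11]{HS} treated the {\em algebraic Delone sets} (Definition~\ref{algdef}). They proved that four suitable directions again suffice and that $c_\La$ is finite, and they computed $c_\La=11,9,13$ for the $n$-cyclotomic model sets with $n=5,8,12$. Huck, Moll and Nilsson \cite{HMN} then conjectured that $c_\La=\lcm(n,2)+1$ whenever the field $K_\La$ associated with $\La$ is the $n$th cyclotomic field and $n\neq4$. They proved the lower bound, and verified equality by computer for $n\le50$ and $n=61$.

Here we show that
$$
c_\La=1+\max\{m\mid\cos(2\pi/m)\in K_\La\}
$$
for every algebraic Delone set (Theorem~\ref{algmain}(b)). This contains the conjecture (Corollary~\ref{conj}). We also describe all sets of seven or more $\La$-directions that fail: they consist of directions of edges and diagonals of an affinely regular polygon in $\La$ (Theorem~\ref{algmain}(a)). This is false for six directions (Remark~\ref{six}). Further, both uniqueness statements of \cite{HS} hold far beyond the algebraic case. Four suitable $\La$-directions suffice for {\em every} Delone set (Theorem~\ref{genmain}(a)). If $\La-\La$ spans a rational vector space of dimension at most $d$, then $c_\La\le1+\max\{m\mid\phi(m)\le d\}$, which is optimal for every $d\ge2$ (Theorem~\ref{genmain}(b)). This applies to all Delone sets of finite local complexity. Without a finiteness assumption, $c_\La$ can be infinite (Remark~\ref{infinite}). The conjecture of \cite{HMN} on directions in general position in $3$-space is not addressed.

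As in \cite{GM}, \cite{GG} and \cite{HS}, the problem is reduced to the study of {\em $U$-polygons}. We analyse these by finite Fourier series, a classical tool for polygons \cite{Sch}. The arithmetic input is that a M\"obius transformation other than $cz^{\pm1}$ agrees with a power map at no more than six roots of unity (Theorem~\ref{roots}). The closest earlier result is the computer-assisted theorem of Fu \cite{Fu} that such a transformation maps at most $14$ roots of unity to roots of unity. Hubbard \cite{Hub} obtained the bound $18$ by the Galois-theoretic method of Beukers and Smyth \cite{BS}, which is also our starting point. Inserted into our argument, Fu's theorem would give the formula for $c_\La$ when the maximum in it is at least $14$, and hence, with the computations of \cite{HMN}, the conjecture. The formula for all fields needs the bound six. Our proofs use no computer calculations.

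\section{Preliminaries and notation}

The plane is identified with $\C$, and {\em linear} means $\R$-linear. A {\em direction} is a complex number of modulus one. The letter $U$ always denotes a nonempty finite set of pairwise nonparallel directions. For $\La\subset\C$, a {\em $\La$-direction} is a direction parallel to a nonzero element of $\La-\La$. A {\em convex subset} of $\La$ is a finite set $F$ with $F=\conv(F)\cap\La$. The set $\La$ is a {\em Delone set} if, for suitable radii $0<r<R$, each open disc of radius $r$ contains at most one of its points and each open disc of radius $R$ at least one. A {\em homothety} is a map $z\mapsto\lambda z+t$ with $\lambda>0$.

Polygons are convex and nondegenerate. A polygon is {\em in} a set if all its vertices belong to that set. It is {\em affinely regular} if it is an affine image of a regular polygon. Its {\em chord directions} are the directions of its edges and diagonals. It is a {\em $U$-polygon} if each line through a vertex in a direction of $U$ contains a second vertex.

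\subsection{Roots of unity}

Let $\mu$ be the group of all roots of unity, $\mu_n$ the subgroup of order $n$, $\zeta_n=e^{2\pi i/n}$ and $\omega=\zeta_3$. Euler's function is denoted by $\phi$, and $K^+=K\cap\R$ for a field $K\subset\C$. For a prime $p$ and $k\ge0$, let
$$
H_{p,k}:=\{\xi\in\mu\mid p^{k+1}\text{ does not divide the order of }\xi\}.
$$
This group has index $p$ in $H_{p,k+1}$.

\begin{fact}\cite[Ch.~2]{Wa}\label{cyc}
\begin{itemize}
\item[(a)] One has $[\Q(\zeta_n):\Q]=\phi(n)$ and $\Q(\zeta_m)\cap\Q(\zeta_n)=\Q(\zeta_{\gcd(m,n)})$. For coprime $m,n$, these two fields are linearly disjoint over $\Q$.
\item[(b)] Given an integer $a_p$ prime to $p$ for each prime $p$, there is an automorphism of $\Q(\mu)$ that raises the roots of unity of $p$-power order to the power $a_p$, for all $p$.
\item[(c)] Let $\xi\in\mu\setminus\{1\}$. If the order of $\xi$ is a prime power $p^k$, then $(1-\xi)^{\phi(p^k)}/p$ is an algebraic unit. Otherwise $1-\xi$ is an algebraic unit.\qed
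\end{itemize}
\end{fact}

\begin{fact}[Mann]\cite[Thm.~1]{Ma}\label{mann}
If a sum of $n$ roots of unity vanishes and no nonempty proper subsum does, then the order of the quotient of any two terms divides the product of the primes $p\le n$.\qed
\end{fact}

\begin{lem}\label{pairs}
A vanishing sum of six elements of $H_{3,0}$ consists of three pairs of opposite terms.
\end{lem}
\begin{proof}
Split the sum into minimal vanishing subsums. By Fact~\ref{mann}, each of them has its terms in $\pm\mu_5$ after a rotation. Suppose that one of them is not an opposite pair. Then it contains no such pair, so it reads $\sum_{j=0}^4c_j\zeta_5^j$ and has $\sum|c_j|$ terms. The integers $c_j$ must all be equal, so there are five terms. The sixth term would then vanish, which is absurd.
\end{proof}

A {\em coset} in $(\C^*)^l$ is a translate of a subtorus, and a {\em torsion coset} is a translate by a point of $\mu^l$. Homomorphisms of tori map cosets to cosets. The next two facts are needed only for the result on four directions.

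\begin{fact}[Laurent]\cite{Lau}\label{laurent}
The Zariski closure in $(\C^*)^l$ of any subset of $\mu^l$ is a finite union of torsion cosets.\qed
\end{fact}

\begin{fact}[Bertini]\cite[Thm.~3.3.1]{Laz}\label{bertini}
Under a dominant morphism from an irreducible complex variety to $\mathbb P^2$, the preimage of a general line is irreducible.\qed
\end{fact}

\subsection{Cross ratios and chords}

The {\em cross ratio} of four distinct points of $\C\cup\{\infty\}$ is
$$
\langle t_1,t_2,t_3,t_4\rangle:=\frac{(t_3-t_1)(t_4-t_2)}{(t_3-t_2)(t_4-t_1)}.
$$
The cross ratio of four pairwise nonparallel directions is that of their slopes. It is invariant under linear automorphisms. The slope of $u$ is a M\"obius function of $u^2$, so it is also the cross ratio of the squares of the directions. We write $\mathcal R$ for the set of cross ratios of four distinct roots of unity.

\begin{lem}\label{chords}
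Let $m\ge3$ and $e\in\C^*$. The chord directions of the polygon with vertex set $e\mu_m$ are the $u$ with $u^2\in-(e/\bar e)\mu_m$. Hence an affinely regular $m$-gon has exactly $m$ chord directions up to sign. If $U$ consists of such directions, then a $U$-polygon exists.
\end{lem}
\begin{proof}
For $z=e(\xi-\xi')$ with distinct $\xi,\xi'\in\mu$, one has $z/\bar z=-(e/\bar e)\xi\xi'$. This gives the first two assertions. For the last, take the $2m$ points $e\zeta_{4m}^j$ with $j$ odd. For each $k$, the chord from $e\zeta_{4m}^j$ to the different point $e\zeta_{4m}^{4k-j}$ has a direction $u$ with $u^2=-(e/\bar e)\zeta_m^k$.
\end{proof}

\section{Algebraic Delone sets and Delone sets of finite rank}

For $\La\subset\C$, let $V_\La$ be the $\Q$-span of $\La-\La$. Its dimension is the {\em rank} of $\La$. Let $K_\La$ be the field generated by $V_\La$ and $\overline{V_\La}$.

\begin{defi}\cite[Def.~3.1]{HS}\label{algdef}
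A Delone set $\La$ is {\em algebraic} if
\begin{itemize}
\item[(Alg)] $K_\La$ has finite degree over $\Q$, and
\item[(Hom)] every finite subset of $K_\La$ is mapped into $\La$ by some homothety.
\end{itemize}
For such a set, put $N_\La:=\max\{m\mid\cos(2\pi/m)\in K_\La\}$. For $d\ge2$, put $N(d):=\max\{m\mid\phi(m)\le d\}$.
\end{defi}

Both numbers are finite and at least $6$.

\begin{ex}\label{examples}
Let $K\subset\C$ be an imaginary quadratic extension of a real number field. The {\em $K$-algebraic model sets} of \cite[Sec.~3]{HS} are algebraic Delone sets with $K_\La=K$. For $K=\Q(\zeta_n)$, they are the {\em $n$-cyclotomic model sets}.

A Delone set has {\em finite local complexity} if each disc contains only finitely many points of $\La-\La$. Such sets have finite rank; cf.~\cite{Lag}. Indeed, any two points of a Delone set are joined by a chain of its points with steps of length at most $3R$. This class contains all Meyer sets and all model sets, whether algebraic or not.
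\end{ex}

The next two lemmata are essentially known; see \cite[Thm.~3.3]{H3}, \cite{GG} and \cite{H5}. We include the short proofs.

\begin{lem}\label{regular}
Let $\La$ be an algebraic Delone set and $m\ge3$. There is an affinely regular $m$-gon in $\La$ if and only if $\cos(2\pi/m)\in K_\La$.
\end{lem}
\begin{proof}
The relation $e_{k-1}+e_{k+1}=2\cos(2\pi/m)e_k$ holds for $e_k=\zeta_m^k$, and hence for the edge vectors of an affinely regular $m$-gon. This proves necessity. Conversely, choose $\tau\in K_\La\setminus\R$. By the same relation, the linear automorphism with $1\mapsto1$ and $\zeta_m\mapsto\tau$ sends $\mu_m$ into $K_\La$. Now apply (Hom).
\end{proof}

\begin{lem}\label{transfer}
Let $\La$ be an algebraic Delone set and let $U$ consist of $\La$-directions. If there is a $U$-polygon, then there is one in $\La$.
\end{lem}
\begin{proof}
Use real coordinates with respect to $1$ and some $\tau\in K_\La\setminus\R$. The elements of $K_\La$ are then the points with coordinates in $K_\La^+$. The requirement that prescribed pairs of vertices be joined in prescribed directions of $U$ is a homogeneous linear system over $K_\La^+$. Its solutions over $K_\La^+$ are dense among its real solutions, and being the vertex list of a polygon is an open condition. So there is a $U$-polygon in $K_\La$, and (Hom) applies.
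\end{proof}

\section{Two cyclotomic theorems}

Call a M\"obius transformation {\em monomial} if it has the form $z\mapsto cz^{\pm1}$, that is, if it preserves $\{0,\infty\}$. For a nonmonomial $g$ and $a\in\Z$, consider the finite set
$$
S(g,a):=\{s\in\mu\mid g(s)=s^a\}.
$$
For $\xi\in\mu$, replacing $g(z)$ by $\xi^{-a}g(\xi z)$ replaces this set by $\xi^{-1}S(g,a)$. We call this {\em rotating}. If $g$ has coefficients in $\Q(\mu)$ and $\sigma$ is an automorphism of this field, then $g^\sigma$ is obtained by applying $\sigma$ to the coefficients. The first lemma is an instance of the method of \cite{BS}.

\begin{lem}\label{frob}
If $g$ is nonmonomial and $p$ is prime, then at most $2p$ pairs $(x,y)\in H_{p,0}^2$ satisfy $g(x)=y$.
\end{lem}
\begin{proof}
We may assume that there are at least three pairs, so that $g$ has coefficients in $\Q(\mu)$. Choose $\sigma$ with $\sigma(z)=z^p$ on $H_{p,0}$. Every pair gives a solution of $g^\sigma(x^p)=g(x)^p$. Both sides are rational functions of degree $p$. They differ, because their sets of critical points are $\{0,\infty\}$ and $g^{-1}(\{0,\infty\})$. Hence they agree in at most $2p$ points.
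\end{proof}

\begin{lem}\label{tools}
Let $g$ be nonmonomial and $S=S(g,a)$.
\begin{itemize}
\item[(a)] One has $\card(S\cap\xi S)\le2$ for all $\xi\in\mu\setminus\{1\}$.
\item[(b)] An automorphism of $\Q(\mu)$ that fixes three elements of $S$ preserves $S$.
\item[(c)] Let $k\ge1$. If a coset $\xi H_{p,k}$ in $\mu$ contains three elements of $S$ and $s\in S$ lies outside it, then $p=2$, $-s\in S$ and $s\in\xi H_{2,k+1}$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Otherwise $g(\xi z)=\xi^ag(z)$ holds at three points, hence identically. Then $g$ conjugates $z\mapsto\xi z$ to $z\mapsto\xi^az$. Comparing fixed points shows that $g$ preserves $\{0,\infty\}$.

(b) If $\sigma$ fixes three elements of $S$, then $g^\sigma$ and $g$ agree there, so $g^\sigma=g$. Thus $g(\sigma s)=\sigma(s^a)=(\sigma s)^a$ for $s\in S$.

(c) After rotating, $\xi=1$. Let $p^j$ exactly divide the order of $s$, so $j>k$. Consider the automorphisms of Fact~\ref{cyc}(b) with $a_p\equiv1\pmod{p^k}$ and $a_q=1$ for $q\ne p$. They fix $H_{p,k}$ pointwise, and they map $s$ to all elements of $s\mu_{p^{j-k}}$. By (b), this coset lies in $S$. By (a), $p^{j-k}=2$.
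\end{proof}

\begin{theorem}\label{roots}
For every nonmonomial M\"obius transformation $g$ and every $a\in\Z$, the equation $g(z)=z^a$ has at most six solutions in roots of unity.
\end{theorem}
\begin{proof}
Suppose that $S=S(g,a)$ has at least seven elements. Then $a\ne\pm1$.

{\bf Step 1.} {\em Normalisation at the prime $3$.} Let $k$ be minimal such that $S$ lies in one coset of $H_{3,k}$. Rotating and applying Lemma~\ref{frob} shows that $k\ge1$. Some coset of $H_{3,k-1}$ contains three elements of $S$, but not all of $S$. By Lemma~\ref{tools}(c), $k=1$. After rotating, we therefore have
$$
S=S_0\cup S_1\cup S_2,\qquad S_j:=S\cap\omega^jH_{3,0},\qquad\card(S_0)\ge3,\qquad S\ne S_0.
$$
Apply Lemma~\ref{tools}(b) to an automorphism that fixes $H_{3,0}$ and inverts $\omega$. This gives $S_2=\omega S_1$, so $S_1$ has one or two elements by Lemma~\ref{tools}(a). Rotating by an element of $H_{3,0}$, we arrange that $\omega,\omega^2\in S$.

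Since $g$ is injective, $3\nmid a$. Replacing $(g,a)$ by $(1/g,-a)$ if necessary, we may assume $a\equiv1\pmod3$. Then $g$ is not the identity and has the fixed points $\omega,\omega^2$. The bilinear equation of its graph thus restricts on the diagonal to a nonzero multiple of $z^2+z+1$. So, for some $b\in\C$, the relation $g(x)=y$ reads
\begin{equation}\label{graph}
f(x,y):=xy+1+bx+(1-b)y=0.
\end{equation}

{\bf Step 2.} {\em One has $S_1=\{\omega\}$.} Otherwise $\omega\lambda,\omega^2\lambda\in S$ for some $\lambda\in H_{3,0}\setminus\{1\}$. The polynomial $f(\lambda z,\lambda^az)$ then vanishes at $\omega$ and $\omega^2$, so it equals $z^2+z+1$. This gives $\lambda^a=\lambda^{-1}$ and $b(1+\lambda)=1$. In particular, $\lambda\ne\pm1$. For $x\in S_0$ and $y=x^a$, equation \eqref{graph} becomes
$$
xy+\lambda xy+1+\lambda+x+\lambda y=0.
$$
By Lemma~\ref{pairs}, the term $x$ is opposite to another term. If that term is $xy$, $\lambda xy$, $1$ or $\lambda$, then solving the equation gives, respectively,
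$$
(x,y)=(\lambda^{-1},-1),\quad(\lambda^2,-\lambda^{-1}),\quad(-1,\lambda),\quad(-\lambda,\lambda^{-2}).
$$
In each case, $y=x^a$ and $\lambda^a=\lambda^{-1}$ force $\lambda=\pm1$. Hence $x=-\lambda y$ for all $x\in S_0$. So $g$ agrees with $z\mapsto-z/\lambda$ at three points, a contradiction. It follows that $S=S_0\cup\{\omega,\omega^2\}$ and $\card(S_0)\ge5$.

{\bf Step 3.} {\em If $x\in S\setminus H_{2,1}$, then $x\in H_{2,2}$ and $x^{a+1}=-1$.} Let $k\ge1$ be minimal such that some coset $\xi H_{2,k}$ contains three elements of $S$. By Lemma~\ref{tools}(c), the elements of $S$ outside this coset lie in $S\cap(-S)$, so there are at most two of them. At least five elements lie inside, and three of these lie in one coset of $H_{2,k-1}$. Hence $k=1$. Step~2 gives $-\omega\notin S$, so $\omega\in\xi H_{2,1}$, and the coset is $H_{2,1}$ itself.

For $x\in S\setminus H_{2,1}$, Lemma~\ref{tools}(c) now gives $x\in H_{2,2}$ and $-x\in S$. Since $g$ is injective, $a$ is odd. Adding the equations $f(x,x^a)=0$ and $f(-x,-x^a)=0$ yields $x^{a+1}=-1$.

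{\bf Step 4.} Let $M_+$ and $M_-$ be the largest divisors prime to $6$ of $a-1$ and $a+1$, respectively. Then $4M_+$ and $M_-$ are coprime. {\em At least four elements $x\in S_0$ can be written so that}
\begin{equation}\label{split}
(x,x^a)=(\eta\rho,\eta/\rho),\qquad\eta\in\mu_{4M_+},\quad\rho\in\mu_{M_-}.
\end{equation}
To see this, let $T$ be the set of zeros of $f$ in $H_{3,0}^2$. It has at most six elements by Lemma~\ref{frob}. By \eqref{graph}, it is stable under the involution $\iota(x,y)=(1/y,1/x)$. Its subset $T_0=\{(x,x^a)\mid x\in S_0\}$ has at least five elements, so $T_0\cap\iota(T_0)$ has at least four. If $(x,x^a)$ lies in this intersection, then $x^{a^2}=x$. There are two cases.

If $x\in H_{2,1}$, write $x=\varepsilon x'$ with $\varepsilon=\pm1$ and $x'$ of odd order. Then $\varepsilon^a=\varepsilon^{a^2}=\varepsilon$ and $x'\in\mu_{M_+M_-}$. Write $x'=x''\rho$ with $x''\in\mu_{M_+}$ and $\rho\in\mu_{M_-}$. Then \eqref{split} holds with $\eta=\varepsilon x''$.

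If $x\notin H_{2,1}$, Step~3 gives $x=\eta\rho$ with $\eta=\pm i$ and $\rho$ of order prime to $6$, and $x^a=-1/x=\eta/\rho$. Comparing the components of odd order gives $\rho^a=1/\rho$, so \eqref{split} holds again.

{\bf Step 5.} {\em The contradiction.} Put $w=\eta+1/\eta$ and $\delta(\rho)=\rho-1/\rho$. Substituting \eqref{split} into \eqref{graph} gives
$$
w+1/\rho+b\,\delta(\rho)=0.
$$
Here $\rho\ne1$, because $g$ has no fixed point in $S_0$. Each $\rho$ occurs for at most two values of $\eta$. So there are two solutions with $\rho_1\ne\rho_2$, and eliminating $b$ gives
\begin{equation}\label{final}
w_1\delta(\rho_2)-w_2\delta(\rho_1)+\delta(\rho_2/\rho_1)=0.
\end{equation}
Let $\rho\in\mu_{M_-}\setminus\{1\}$, and let $v$ be a valuation above a prime $p$ with $v(p)=1$. Since $\delta(\rho)=\rho(1-\rho^{-2})$, Fact~\ref{cyc}(c) shows that $0\le v(\delta(\rho))\le1/4$, and that $v(\delta(\rho))=0$ if $p=2$.

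Suppose that $w_1$ and $w_2$ are both rational. As $\eta_1,\eta_2$ have orders prime to $3$, one has $w_1,w_2\in\{0,\pm2\}$. Then \eqref{final} shows that $2$ divides $\delta(\rho_2/\rho_1)$, which is impossible.

So $w_1$ or $w_2$ is irrational. Expand both in a $\Q$-basis of $\Q(\zeta_{4M_+})$ that contains $1$. This basis stays linearly independent over $\Q(\zeta_{M_-})$. Comparing in \eqref{final} the coefficients of a suitable basis element other than $1$, we find that $\delta(\rho_1)/\delta(\rho_2)$ is rational. All its valuations have absolute value at most $1/4$, so it equals $\pm1$. Therefore $\rho_2\in\{\pm\rho_1^{\pm1}\}$. As $\rho_1,\rho_2$ are distinct and of odd order, $\rho_2=1/\rho_1$. Now \eqref{final} reduces to $\rho_1+1/\rho_1=-w_1-w_2$. This number lies in $\Q(\zeta_{M_-})\cap\Q(\zeta_{4M_+})=\Q$. That is impossible for a root of unity $\rho_1\ne1$ of order prime to $6$.
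\end{proof}

\begin{rem}
The bound is attained. In the coordinate $\tan(\theta/2)$ for $z=e^{i\theta}$, multiplication by $\tan(7\pi/24)/\tan(\pi/24)$ is a nonmonomial M\"obius transformation. It agrees with $z^7$ at $\pm1$, $\zeta_{24}^{\pm1}$ and $\zeta_{24}^{\pm5}$.
\end{rem}

The second theorem of this section supplies four good directions. It rests on the following lemma.

\begin{lem}\label{binomial}
Let $f,h$ be nonzero Laurent polynomials on $X=(\C^*)^l$ such that $f(x)/h(x)\in\mathcal R$ for all $x$ in a Zariski dense subset of $\mu^l$. Suppose that the zero set $Z$ of $f$ is nonempty and irreducible, and that $h$ does not vanish identically on $Z$. Then the exponent vectors of $f$ lie on a line.
\end{lem}
\begin{proof}
For each such $x$, choose $y(x)\in\mu^4$ with distinct coordinates and cross ratio $f(x)/h(x)$. By Fact~\ref{laurent}, the irreducible components of the Zariski closure of the points $(x,y(x))$ are cosets. One of them, $Y$, projects onto a dense subset of $X$, and hence onto $X$. On $Y$, no difference $y_i-y_j$ with $i\ne j$ vanishes identically, and
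$$
f(x)(y_3-y_2)(y_4-y_1)=h(x)(y_3-y_1)(y_4-y_2).
$$
The preimage of $Z$ in $Y$ has pure codimension one. Let $Z'$ be a component of it with dense image in $Z$. Then $y_3=y_1$ or $y_4=y_2$ holds on all of $Z'$. Either equation defines a finite union of cosets properly contained in $Y$, so $Z'$ is one of these cosets. Hence $Z$ is a coset, given by $x^\nu=c$ for a primitive vector $\nu\in\Z^l$. Up to a monomial factor, $f$ is therefore a power of $x^\nu-c$.
\end{proof}

\begin{theorem}\label{four}
If a planar set $\La$ is not contained in an algebraic curve, then there are four pairwise nonparallel $\La$-directions whose cross ratio is not in $\mathcal R$.
\end{theorem}
\begin{proof}
Suppose not. In this proof we use real coordinates $z=(z_1,z_2)$ and regard $\La\subset\R^2$ as a Zariski dense subset of $\C^2$. After a linear change of coordinates, $0$, $1$ and $\infty$ are slopes of $\La$-directions. For $p\in\La$, let $t_p(z)=(z_2-p_2)/(z_1-p_1)$.

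Fix distinct $p,q\in\La$. For all $z\in\La$ outside finitely many lines, the numbers $t_p(z)=\langle\infty,0,1,t_p(z)\rangle$ and $t_q(z)$ are distinct elements of $\mathcal R$, and $z$ is a rational function of them. So there is a rational map $\varphi$ from $(\C^*)^8$ to $\C^2$ such that each of these $z$ equals $\varphi(x(z))$ for some $x(z)\in\mu^8$. The restriction of $\varphi$ to some irreducible component $X$ of the Zariski closure of the points $x(z)$ is dominant. By Fact~\ref{laurent}, we may identify $X$ with $(\C^*)^l$ so that torsion points correspond. Thus $\varphi$ maps a Zariski dense set $D\subset\mu^l$ into $\La$.

On $X$, write $\varphi=(f_1/f_0,f_2/f_0)$ with Laurent polynomials without common factor. Then $(f_0:f_1:f_2)$ is a dominant morphism to $\mathbb P^2$ outside a set of codimension at least two. To a line $\ell$ with equation $c_0+c_1z_1+c_2z_2=0$ we attach $f_\ell=c_0f_0+c_1f_1+c_2f_2$. By Fact~\ref{bertini}, all $\ell$ in a nonempty Zariski open set of lines have these properties:
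\begin{itemize}
\item[(i)] the zero set of $f_\ell$ is irreducible and has dense image in $\ell$;
\item[(ii)] every monomial that occurs in $f_0$, $f_1$ or $f_2$ occurs in $f_\ell$;
\item[(iii)] the slope of $\ell$ is neither $0$ nor $\infty$.
\end{itemize}
The lines through two points of $\La$ are Zariski dense among all lines, so we can choose $\ell$ among them. Let $e$ be its slope and $o\in\La\cap\ell$. We may take $f_\ell=(f_2-o_2f_0)-e(f_1-o_1f_0)$. With $h=-e(f_1-o_1f_0)$, one has
$$
f_\ell/h=\langle\infty,e,0,t_o\circ\varphi\rangle .
$$
At the points of $D$ outside a proper closed subset of $X$, this is a cross ratio of $\La$-directions and so lies in $\mathcal R$. By (i) and (iii), $h$ does not vanish identically on the zero set of $f_\ell$. Lemma~\ref{binomial} and (ii) now show that the exponent vectors of $f_0,f_1,f_2$ lie on one common line. Then $\varphi$ is a function of a single monomial and is not dominant, a contradiction.
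\end{proof}

\section{Determination of convex subsets of Delone sets by X-rays}

\begin{defi}
The {\em X-ray} of a finite set $F\subset\C$ in direction $u$ assigns to each line $\ell$ parallel to $u$ the number $\card(F\cap\ell)$. We say that $U$ {\em determines} the convex subsets of $\La$ if no two of them have the same X-rays in all directions of $U$. We write $c_\La$ for the least $c$ such that every set of $c$ pairwise nonparallel $\La$-directions determines the convex subsets of $\La$, and $c_\La=\infty$ if there is no such $c$.
\end{defi}

\begin{lem}\label{pairing}
Let $v_j$, $j\in\Z/n\Z$, be the vertices of a $U$-polygon in cyclic order. Then $n$ is even, and for each $u\in U$ there is an odd residue $r_u$ such that $v_j-v_{r_u-j}$ is parallel to $u$ for all $j$. The residues $r_u$ are pairwise distinct.
\end{lem}
\begin{proof}
Each line parallel to $u$ contains two vertices or none. So $n$ is even, and both supporting lines parallel to $u$ contain edges. Let $v_kv_{k+1}$ be one of these edges. The rest of the boundary consists of two arcs that are strictly monotone transversally to $u$, and their vertices lie on the same lines. Hence $v_{k-j}$ is paired with $v_{k+1+j}$, and $r_u=2k+1$. As $v_0\ne v_{r_u}$, this residue determines $u$ up to sign.
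\end{proof}

The following reduction is due to Gardner and Gritzmann \cite{GG} for lattices and to Huck \cite[Prop.~4.6]{H5} for algebraic Delone sets. The centroid argument goes back to Gardner and McMullen \cite{GM}. We give a proof because we need it for arbitrary sets.

\begin{prop}\label{reduction}
Let $\La\subset\C$ and $\card(U)\ge2$.
\begin{itemize}
\item[(a)] If $U$ does not determine the convex subsets of $\La$, then there is a $U$-polygon whose vertices are centroids of finite subsets of $\La$.
\item[(b)] If $\La$ is a Delone set and there is a $U$-polygon in $\La$, then $U$ does not determine the convex subsets of $\La$.
\end{itemize}
\end{prop}
\begin{proof}
For (b), take all points of $\La$ in the polygon and remove either the even or the odd vertices. This gives two convex subsets, which have the same X-rays by Lemma~\ref{pairing}.

For (a), let $F\ne F'$ be convex subsets with the same X-rays. Put $A=F\setminus F'$, $B=F'\setminus F$, $P=\conv(A)$ and $Q=\conv(B)$. Then $A$ and $B$ are nonempty and have the same X-rays, and $A\subset P\setminus Q$, $B\subset Q\setminus P$. A {\em block} is a nonempty intersection of $A$ with a connected component of $P\setminus Q$, or of $B$ with a connected component of $Q\setminus P$. We show that the centroids of the blocks are the vertices of a $U$-polygon.

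Fix $u\in U$ and choose coordinates $(x,y)$ in which $u$ is vertical. The sets $A$ and $B$ have the same abscissae $x_1<\dots<x_n$. Over $[x_1,x_n]$, write $P=\{p_-\le y\le p_+\}$ and $Q=\{q_-\le y\le q_+\}$. The functions $p_+,q_+$ are concave, $p_-,q_-$ are convex, and all four are affine on each $[x_i,x_{i+1}]$. On the line $x=x_i$, neither of the sections of $P$ and $Q$ contains the other. Hence $p_+-q_+$ and $p_--q_-$ are nonzero at $x_i$ and have the same sign there.

Split $x_1,\dots,x_n$ into maximal runs $I_1,\dots,I_k$ of constant sign. Over a positive run $I_j$, the points of $A$ lie above $q_+$ and those of $B$ lie below $p_-$. Call these two sets of points $T_j$ and $D_j$, respectively. For a negative run, exchange the roles of $A,P$ and $B,Q$.

The sets $T_j$ and $D_j$ are exactly the blocks. Indeed, $P\setminus Q$ is the disjoint union of the relatively open sets $P\cap\{y>q_+\}$ and $P\cap\{y<q_-\}$. The first consists of vertical segments that end on the graph of $p_+$ and lie over $\{p_+>q_+\}$. Its components thus correspond to those of $\{p_+>q_+\}$, that is, to the positive runs. In the same way, the components of the second correspond to the negative runs. The set $Q\setminus P$ is treated symmetrically.

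Let $t_j$ and $d_j$ be the centroids of $T_j$ and $D_j$. Each line of the run $I_j$ contains equally many points of both sets, those of $T_j$ above those of $D_j$. So $t_j$ lies vertically and strictly above $d_j$. The abscissa of this pair increases strictly with $j$. In particular, $t_1,d_1,t_k,d_k$ are extreme points of the convex hull of all centroids.

Now let $1<j<k$. Let $\alpha$ and $\beta$ be the zeros of $p_+-q_+$ that separate $I_j$ from $I_{j-1}$ and $I_{j+1}$. Let $L$ be the affine function that agrees with $p_+$ and $q_+$ at $\alpha$ and $\beta$. Then $p_-,q_-\le L\le p_+,q_+$ on $[\alpha,\beta]$, and $p_+,q_+\le L$ elsewhere. So $T_j$ lies strictly above the graph of $L$, and all other blocks lie on or below it. Hence $t_j$ is an extreme point, and by symmetry so is $d_j$.

The blocks do not depend on $u$. Every centroid is therefore an extreme point and has a partner in each direction of $U$. As $\card(U)\ge2$, the centroids are not collinear.
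\end{proof}

Let $P$ be a $U$-polygon, with notation as in Lemma~\ref{pairing}. Put $\zeta=\zeta_n$ and $s_u=\zeta^{r_u}$, and expand
$$
v_j=\sum_{a\in\Z/n\Z}\alpha_a\zeta^{aj},\qquad\alpha_a=\frac1n\sum_{k\in\Z/n\Z}v_k\zeta^{-ak}.
$$
Lemma~\ref{pairing} says that $v_j-v_{r_u-j}=u^2\,(\overline{v_j}-\overline{v_{r_u-j}})$. Comparing the coefficients of $\zeta^{aj}$ gives
\begin{equation}\label{fourier}
s_u^a\,(\alpha_a-u^2\,\overline{\alpha_{-a}})=\alpha_{-a}-u^2\,\overline{\alpha_a}\qquad(u\in U,\ a\in\Z).
\end{equation}
Part (b) of the next lemma recovers the description of the directions of a $U$-polygon in \cite{GM} and \cite[Prop.~4.2]{GG}.

\begin{lem}\label{normal}
Let $\card(U)\ge3$.
\begin{itemize}
\item[(a)] If $\gcd(a,n)=1$ and $|\alpha_a|=|\alpha_{-a}|$, then $\alpha_a=\alpha_{-a}=0$.
\item[(b)] After applying a linear automorphism to $P$ and $U$, one has $\alpha_1=1$, $\alpha_{-1}=0$ and $u^2=-s_u$ for all $u\in U$. In particular, the cross ratio of any four directions of $U$ lies in $\mathcal R$.
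\end{itemize}
\end{lem}
\begin{proof}
(a) Otherwise the right-hand side of \eqref{fourier} equals $(\alpha_{-a}/\alpha_a)(\alpha_a-u^2\overline{\alpha_{-a}})$. Then $s_u^a=\alpha_{-a}/\alpha_a$ for all $u\in U$ but at most one. However, the numbers $s_u^a$ are pairwise distinct.

(b) Let $L$ be a real affine function that vanishes at $v_0$ and $v_{n/2}$ and is positive at $v_1$. Then $L(v_j)$ has the sign of $\sin(2\pi j/n)$, so $\sum_jL(v_j)\sin(2\pi j/n)>0$. Hence $\alpha_1$ and $\alpha_{-1}$ are not both zero. By (a), $\Psi(z)=\alpha_1z+\alpha_{-1}\bar z$ is a linear automorphism. Linear maps preserve the span of each pair of frequencies $\pm a$, and the part of $v_j$ with frequencies $\pm1$ is $\Psi(\zeta^j)$. Applying $\Psi^{-1}$ thus gives $\alpha_1=1$ and $\alpha_{-1}=0$. Now use \eqref{fourier} with $a=1$.
\end{proof}

We come to the central result on $U$-polygons. Such a polygon need not be affinely regular. With seven directions, however, an affinely regular polygon can be built from its vertices by rational operations.

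\begin{theorem}\label{upol}
Let $P$ be a $U$-polygon with $\card(U)\ge7$, and let $V$ be the $\Q$-span of the differences of its vertices. Then there is an affinely regular polygon in $V$ that has all directions of $U$ as chord directions. Its number $m$ of vertices satisfies $\card(U)\le m$ and $\phi(m)\le\dim_\Q V$.
\end{theorem}
\begin{proof}
The assertion is invariant under linear automorphisms, so we normalise as in Lemma~\ref{normal}(b). Let $S=\{s_u\mid u\in U\}$, and let $\mu_m$ be the group generated by the quotients of elements of $S$. Then $m$ divides $n$, and $m\ge\card(U)$.

Let $\gcd(a,n)=1$ and $\alpha_a\ne0$. By Lemma~\ref{normal}(a),
$$
g(z)=\frac{\overline{\alpha_a}\,z+\alpha_{-a}}{\overline{\alpha_{-a}}\,z+\alpha_a}
$$
is a M\"obius transformation without a pole on the unit circle. By \eqref{fourier}, $g(s)=s^a$ for all $s\in S$. Theorem~\ref{roots} shows that $g$ is monomial. As $\alpha_a\ne0$, this means $\alpha_{-a}=0$. Therefore
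\begin{equation}\label{modes}
\alpha_as^a=\overline{\alpha_a}\,s\quad(s\in S),\qquad\text{and hence}\qquad a\equiv1\pmod m.
\end{equation}

Now keep only the frequencies prime to $n$, and put
$$
w_j:=\sum_{\gcd(a,n)=1}\alpha_a\zeta^{aj}=\frac1n\sum_k\Big(\sum_{\gcd(a,n)=1}\zeta^{a(j-k)}\Big)v_k.
$$
The inner sums are Ramanujan sums. They are integers, and their sum over $k$ is zero. So $w_j\in V$. Not all $w_j$ vanish, since $\alpha_1=1$. Fix $u\in U$ and put $s=s_u$. By \eqref{modes},
$$
w_{j+n/m}=\zeta_mw_j\qquad\text{and}\qquad w_{r_u-j}=s\,\overline{w_j}.
$$
Thus the $\Q$-span $W\subset V$ of the $w_j$ is a nonzero vector space over $\Q(\zeta_m)$, and it is stable under $z\mapsto s\bar z$. In particular, $\phi(m)\le\dim_\Q V$.

Since $W$ is not contained in a line, there is $w\in W$ with $e:=w+s\bar w\ne0$. Then $e\in W$ and $e/\bar e=s$. The regular polygon with vertex set $e\mu_m$ is in $V$. By Lemma~\ref{chords}, its chord directions are those whose squares lie in $-s\mu_m$. This coset contains $-S$, which is the set of squares of the directions of $U$.
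\end{proof}

We can now prove the main results. The first one assumes neither (Alg) nor (Hom).

\begin{theorem}\label{genmain}
Let $\La$ be a Delone set.
\begin{itemize}
\item[(a)] There are four pairwise nonparallel $\La$-directions that determine the convex subsets of $\La$.
\item[(b)] If $\La$ has rank at most $d$, then $c_\La\le N(d)+1$. For every $d\ge2$, equality holds for some such $\La$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Let $h$ be a nonzero polynomial on the plane whose part of highest degree does not vanish at the direction $u$. For large $\lambda$, the disc of radius $R$ about $\lambda u$ contains no zero of $h$. So $\La$ lies on no algebraic curve. Take the four directions $U$ given by Theorem~\ref{four}. By Lemma~\ref{normal}(b), there is no $U$-polygon, and Proposition~\ref{reduction}(a) applies.

(b) Suppose that $\card(U)=N(d)+1\ge7$ and that $U$ does not determine the convex subsets. Proposition~\ref{reduction}(a) gives a $U$-polygon whose vertex differences lie in $V_\La$. Theorem~\ref{upol} then gives $m>N(d)$ with $\phi(m)\le d$, which is absurd.

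An $N(d)$-cyclotomic model set has rank at most $\phi(N(d))\le d$. By Lemma~\ref{regular}, it contains the vertices of an affinely regular $N(d)$-gon. Let $U$ consist of its $N(d)$ chord directions. By Lemma~\ref{chords}, Lemma~\ref{transfer} and Proposition~\ref{reduction}(b), neither $U$ nor any subset of it determines the convex subsets.
\end{proof}

For $d=2,4,6,8$, the bound equals $7,13,19,31$, and in general it is $O(d\log\log d)$. The proof of the upper bound works for every subset of the plane of finite rank.

\begin{theorem}\label{algmain}
Let $\La$ be an algebraic Delone set.
\begin{itemize}
\item[(a)] For a set $U$ of at least seven pairwise nonparallel $\La$-directions, the following are equivalent.
\begin{itemize}
\item[(i)] $U$ does not determine the convex subsets of $\La$.
\item[(ii)] There is a $U$-polygon.
\item[(iii)] $U$ consists of chord directions of an affinely regular polygon in $\La$.
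\end{itemize}
\item[(b)] One has $c_\La=N_\La+1$.
\end{itemize}
\end{theorem}
\begin{proof}
Proposition~\ref{reduction} and Lemma~\ref{transfer} give the equivalence of (i) and (ii), and Lemma~\ref{chords} shows that (iii) implies (ii). These steps only need $\card(U)\ge2$. If (ii) holds, there is a $U$-polygon in $\La$ by Lemma~\ref{transfer}. Theorem~\ref{upol} gives a suitable affinely regular polygon in $V_\La\subset K_\La$, and (Hom) moves it into $\La$. This proves (a).

By Lemma~\ref{regular}, $N_\La$ is the largest number of vertices of an affinely regular polygon in $\La$. The $N_\La$ chord directions of such a polygon are $\La$-directions and satisfy (iii), hence (i). On the other hand, $N_\La+1\ge7$ directions cannot satisfy (iii), by Lemma~\ref{chords}. This proves (b).
\end{proof}

The following is Conjecture~1 of \cite{HMN}.

\begin{coro}\label{conj}
Let $n\ge3$ and let $\La$ be an algebraic Delone set with $K_\La=\Q(\zeta_n)$, for example an $n$-cyclotomic model set. Then $c_\La=\lcm(n,2)+1$ for $n\ne4$, and $c_\La=7$ for $n=4$.
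\end{coro}
\begin{proof}
Let $N=\lcm(n,2)$ and $m=N_\La$. Then $K_\La=\Q(\zeta_N)$ and $m\ge\max\{6,N\}$. The number $m$ is even, since $\Q(\zeta_m)=\Q(\zeta_{2m})$ for odd $m$. Suppose that $m>6$, and put $k=\gcd(m,N)$. By Fact~\ref{cyc}(a), $\Q(\zeta_k)^+=\Q(\zeta_m)^+\ne\Q$, so $\phi(k)=\phi(m)$. As $k$ is an even divisor of $m$, it follows that $k=m$. Hence $m=\max\{6,N\}$, and $N<6$ only for $n=4$.
\end{proof}

\begin{ex}
Let $\La$ be an algebraic Delone set with $K_\La^+$ quadratic. The degree of $\cos(2\pi/m)$ is two only for $m=5,8,10,12$. So $c_\La=9,11,13$ for $K_\La^+=\Q(\sqrt2),\Q(\sqrt5),\Q(\sqrt3)$, and $c_\La=7$ for all other real quadratic fields.
\end{ex}

\begin{rem}\label{six}
In Theorems~\ref{upol} and~\ref{algmain}(a), seven cannot be replaced by six. Let $\La$ be a $K$-algebraic model set with $K=\Q(\sqrt2,\sqrt5,i)$, and put
$$
\kappa=\frac{\tan(\pi/40)}{\tan(11\pi/40)}=\frac{\cos(\pi/5)-\cos(\pi/4)}{\cos(\pi/5)+\cos(\pi/4)}.
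$$
Then $\Q(\kappa)=K^+$. By (Hom), the directions with slopes $0,\infty,\pm1,\pm\kappa$ form a set $U$ of $\La$-directions. A linear automorphism takes them to directions whose angles are multiples of $\pi/40$, so there is a $U$-polygon by Lemma~\ref{chords}. Suppose that $U$ consists of chord directions of an affinely regular $m$-gon. Then $\kappa=\langle\infty,0,1,\kappa\rangle\in\Q(\zeta_m)$, so $40$ divides $m$. Hence $\cos(2\pi/m)$ has degree at least $8$, and this $m$-gon is not in $K$ or in $\La$.
\end{rem}

\begin{rem}\label{infinite}
A Delone set of infinite rank may have $c_\La=\infty$. For each $m\ge2$, place a regular $2m$-gon with unit edges in the plane, these polygons being far apart. Add their vertices to $\Z[i]$, and delete the other lattice points at distance less than $1/2$ from these vertices. The result is a Delone set. The $2m$-gon is a $U$-polygon in it for its $m$ edge directions, so Proposition~\ref{reduction}(b) applies for every $m$.
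\end{rem}

\section{Determination of convex bodies by continuous X-rays}

A {\em convex body} is a compact convex subset of $\C$ with nonempty interior. Its {\em continuous X-ray} in direction $u$ assigns to each line parallel to $u$ the length of its intersection with the body.

\begin{fact}\cite{GM}\label{cont}
Let $\card(U)\ge2$. The continuous X-rays in the directions of $U$ determine the convex bodies if and only if there is no $U$-polygon.\qed
\end{fact}

The proofs of Theorems~\ref{genmain}(a) and~\ref{algmain} decide the existence of $U$-polygons, so they also give the following.

\begin{theorem}
Let $\La$ be a Delone set.
\begin{itemize}
\item[(a)] The convex bodies are determined by their continuous X-rays in four suitable $\La$-directions.
\item[(b)] Let $\La$ be algebraic. Seven or more pairwise nonparallel $\La$-directions determine the convex bodies if and only if they are not all chord directions of one affinely regular polygon in $\La$. Any $N_\La+1$ pairwise nonparallel $\La$-directions suffice, and this number cannot be lowered.\qed
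\end{itemize}
\end{theorem}

\end{document}
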